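\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{\large The monochromatic loose cycle partition number\\ of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wang have recently shown that the number of monochromatic cycles needed to partition an $r$-colored complete graph can be superlinear in $r$. For loose cycles in large complete $k$-uniform hypergraphs, S\'ark\"ozy bounded the corresponding number $c(r,k)$ by $50rk\log(rk)$. We find its order of magnitude, which turns out to be linear. There is an absolute constant $C$ such that for all $k\ge 3$ and $r\ge 1$,
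$$r+k-2\le c(r,k)\le \big(4+C2^{-k/30}\big)r+k-1 .$$

\noindent Keywords: Loose Cycle, Monochromatic Partition, Ramsey Theory.

\noindent AMS Subject Classification: 05C55, 05C65, 05C70.
\end{abstract}

\section{Introduction}

We write $\K^k_n$ for the hypergraph whose edges are all $k$-subsets of a set of $n$ vertices. A hypergraph is \emph{$r$-colored} if each of its edges has one of $r$ colors. A $k$-uniform \emph{loose cycle} is obtained from a graph cycle of length at least three by adding $k-2$ new vertices to each edge, with disjoint sets added to different edges. A \emph{loose path} is obtained from a graph path in the same way. The vertices of the original graph are the \emph{junctions}. A \emph{piece} is a monochromatic loose cycle or a single vertex. The \emph{loose cycle partition number} $c(r,k)$ is the least $c$ such that, for all sufficiently large $n$, the vertex set of every $r$-colored $\K^k_n$ can be partitioned into at most $c$ pieces.

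For graphs, where single edges are also accepted as cycles, Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} proved that $O(r^2\log r)$ cycles suffice and conjectured that $r$ do. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS} lowered the bound to $100r\log r$ for large $n$, and Pokrovskiy \cite{Pok} disproved the conjecture. The possibility of a linear bound remained until Li and Wang \cite{LW} constructed colorings that need $(1-o(1))r\log\log r$ cycles. For $k\ge3$, Gy\'arf\'as and S\'ark\"ozy \cite{GS} proved that $c(r,k)$ is finite. S\'ark\"ozy \cite{Sar} then showed that $c(r,k)\le 50rk\log(rk)$, which to our knowledge is the best general bound so far. For two colors, Bustamante and Stein \cite{BS} showed that two disjoint monochromatic loose cycles cover all but at most $4(k-1)$ vertices. The area is surveyed in \cite{Gy}.

A coloring from \cite{EGP} gives $c(r,k)\ge r+k-2$. Split the vertices into sets $A_1,\dots,A_r$, with $|A_i|$ proportional to $(4k)^i$ up to rounding, and color each edge by the least $i$ such that it meets $A_i$. In a family of disjoint loose cycles, those of color $j$ have at most $2|A_j|$ edges in total, and so at most $2k|A_j|$ vertices. Cycles of color greater than $i$ avoid $A_i$. Hence a family with no cycle of color $i$ misses at least a third of $A_i$. So $r$ cycles are needed even to cover all but $o(n)$ vertices. Moreover, the order of a loose cycle is divisible by $k-1$, so at least $k-2$ single vertices are needed when $n\equiv k-2 \pmod{k-1}$.

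In this paper we show that this lower bound has the right order. For all $k\ge 3$,
$$c(r,k)\le \big(4+C2^{-k/30}\big)r+k-1$$
with an absolute constant $C$. Thus $c(r,k)=k-2+\Theta(r)$ uniformly in $k\ge3$, and the superlinear growth found in \cite{LW} occurs only for graphs. If $o(n)$ vertices may stay uncovered, we show that $(1+C2^{-k/30})r$ cycles suffice. In particular, for $k>30\log_2(Cr)$ the optimal number $r$ of cycles is enough for such a cover. We do not determine the exact value of $c(r,k)$.

Two steps of our proof resemble devices that Maherani, Omidi, Raeisi and Shahsiah \cite{MORS} used for Ramsey numbers of loose paths. They trade two edges of a path for three edges passing through outside vertices, and they chain two-edge configurations whose ends lie in a set of spare vertices. Chains like those of the second device appear in Lemma \ref{leftover}. In Lemma \ref{flexible} we use a fractional analogue of the first, which trades $k-1$ edges for $k$ edges through one further vertex. The main new point is that for $k\ge3$, a random family of $O(r)$ monochromatic components contains enough of these trades to cover almost everything. The reason is that a component on a fraction $s$ of the vertices contains at most a fraction $s^2$ of the edges at any vertex.

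From now on $k\ge 3$, all hypergraphs are $k$-uniform, and $\avg$ denotes the uniform average over a finite set.

\section{Preliminaries}

This section reduces the problem to one about fractional matchings. It follows the absorbing scheme of \cite{EGP,GS,Sar} and the connected matching method of \L uczak \cite{Luc}, which was adapted to loose cycles in \cite{Hax}.

Let $\HH$ be an $r$-colored hypergraph on a set $V$ of $t$ vertices. A sequence in $V^k$ is called an edge if its entries are distinct and form an edge. We say that $\HH$ is \emph{$\varepsilon$-complete} if at most $\varepsilon t^k$ sequences in $V^k$ are not edges.

A \emph{component} of $\HH$ is a connected component, with at least one edge, of one of the color classes. Every edge belongs to exactly one component, and every vertex to at most $r$. A component is \emph{large} if it has more than $t/2$ vertices, and \emph{small} otherwise. Each color has at most one large component.

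A \emph{fractional matching} is a function $f:E(\HH)\to[0,\infty)$ for which the \emph{load} $\sum_{e\ni v}f(e)$ of each vertex $v$ is at most $1$. It is \emph{$\alpha$-perfect} if the loads add up to at least $(1-\alpha)t$. It \emph{lies in} a family $\F$ of components if every edge of positive weight belongs to a member of $\F$.

\begin{lemma}\label{reg}
For all $r,k$ and $\varepsilon>0$ there is $T$ such that the following holds for large $n$. Every $r$-colored $\K^k_n$ has disjoint vertex sets $V_1,\dots,V_t$ of a common size $m$, with $t\le T$ and $tm\ge(1-\varepsilon)n$, and there is an $r$-colored $\varepsilon$-complete hypergraph $\HH$ on $\{1,\dots,t\}$ with this property:
\begin{itemize}
\item[$(*)$] if $e\in E(\HH)$ and $U_i\subseteq V_i$ with $|U_i|\ge\varepsilon m$ for each $i\in e$, then some edge of $\K^k_n$ with the color of $e$ has one vertex in each $U_i$.
\end{itemize}
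\end{lemma}

\begin{proof}
We use the weak hypergraph regularity lemma \cite{Chung} in its usual multicolor form. Given $\varepsilon'$ and $t_0$, it provides disjoint sets $V_1,\dots,V_t$ of equal size, with $t_0\le t\le T(\varepsilon',t_0,r,k)$, which cover all but $\varepsilon' n$ vertices and for which all but $\varepsilon'\binom tk$ of the $k$-sets $e\subseteq\{1,\dots,t\}$ are regular. Here $e$ is regular if the density of each color across $(V_i)_{i\in e}$ changes by at most $\varepsilon'$ whenever each $V_i$ is replaced by a subset of size at least $\varepsilon'|V_i|$.

Take $\varepsilon'=\min\{\varepsilon/2,1/(2r)\}$ and $t_0\ge 2k^2/\varepsilon$. Let the edges of $\HH$ be the regular $k$-sets, each with a color of density at least $1/r$. Then $\HH$ is $\varepsilon$-complete and $(*)$ holds.
\end{proof}

We call the sets $V_i$ \emph{clusters}.

\begin{lemma}\label{cycles}
In Lemma \ref{reg}, let $0<\alpha<1/10$ and $\varepsilon\le\alpha/(100k^2)$, and let $n$ be large. Suppose that $\HH$ has an $\alpha$-perfect fractional matching $f$ lying in $\F$. Then all but $5\alpha n$ vertices of $\K^k_n$ can be covered by disjoint monochromatic loose cycles, at most one for each member of $\F$ and with the color of that member.
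\end{lemma}

\begin{proof}
By Carath\'eodory's theorem for cones, we may keep all loads unchanged and assume that at most $t$ edges have positive weight. Delete the edges of weight less than $\alpha/k$. The total load is still at least $(1-2\alpha)t$. Put $w=\lceil\varepsilon m\rceil$, and for each remaining edge $e$ put
$$q_e=\Big\lfloor \frac{(1-\alpha)f(e)m}{k-1}\Big\rfloor>3w .$$

\noindent\textbf{Step 1.} We find disjoint loose paths $\PP_e$, where $\PP_e$ has $kq_e$ edges and the color of $e$. Each of its edges will have one vertex in each cluster of $e$, and its junctions will visit these clusters in a fixed cyclic order. Such a path uses at most $(k-1)q_e+1$ vertices of any cluster. So all the paths together leave at least $\alpha m-t$ vertices in every cluster.

We construct the paths one at a time by depth-first search, as in \cite{BKS}. During the search for $\PP_e$, a vertex is \emph{fresh} if it is on no earlier path and this search has not yet used it. If the current path is empty, start it at a fresh vertex of the first cluster of $e$. Otherwise try to extend it by an edge of the right color, consisting of its last junction and a fresh vertex from each other cluster of $e$. If this is impossible, declare the last junction \emph{dead} and retreat to the previous junction, or to the empty path. A retreat discards at most one vertex of each cluster.

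Suppose that some cluster acquires $w$ dead vertices, and consider the first such moment. Every cluster still has at least $\alpha m-t-kw\ge w$ fresh vertices. By $(*)$, one of the dead vertices could have been extended, a contradiction. So fresh vertices never run out, and the search reaches length $kq_e$. The discarded vertices are then released for later use.

\medskip
\noindent\textbf{Step 2.} For each $K\in\F$, order the paths $\PP_e$ with $e\in E(K)$ cyclically. We join each path $\PP_e$ to its successor $\PP_{e'}$, where possibly $e'=e$. Choose distinct $i\in e$ and $j\in e'$. The last $kw$ junctions of $\PP_e$ include a set $X$ of $w$ vertices of $V_i$. The first $kw$ junctions of $\PP_{e'}$ include a set $Y$ of $w$ vertices of $V_j$.

Take a shortest sequence $e_1,\dots,e_p$ of edges of $K$ such that $i\in e_1$, $j\in e_p$ and consecutive edges intersect. Nonconsecutive edges are then disjoint, and $p\le t$. Put $v_0=i$ and $v_p=j$, and choose $v_a\in e_a\cap e_{a+1}$ for $0<a<p$. These vertices are distinct. Reserve pairwise disjoint sets of $2w$ unused vertices as follows: a set $J_a\subseteq V_{v_a}$ for each $0<a<p$, and a set $I_{a,v}\subseteq V_v$ for each $1\le a\le p$ and $v\in e_a\setminus\{v_{a-1},v_a\}$. Each cluster supplies at most two sets. There is room for them, since all the joining paths together have at most $kt^2$ vertices.

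By $(*)$ and induction on $a<p$, more than $w$ vertices of $J_a$ can be reached from $X$ by a loose path of length $a$ in the color of $K$, running through the sets reserved for $e_1,\dots,e_a$. A last application of $(*)$ gives such a path from some $x\in X$ to some $y\in Y$. Add this path, and remove the part of $\PP_e$ after $x$ and the part of $\PP_{e'}$ before $y$.

This produces one loose cycle for each component in use. Each $\PP_e$ loses at most $2k^2w$ vertices. So the number of covered vertices is at least
$$(1-\alpha)(1-2\alpha)tm-k^2t-2k^2wt\ge(1-4\alpha)tm\ge(1-5\alpha)n. \qedhere$$
\end{proof}

The next two lemmas deal with the last few vertices. As in \cite{GS}, the absorber comes from the linearity of Ramsey numbers of hypergraphs of bounded degree.

\begin{lemma}\label{absorber}
There is $\beta=\beta(r,k)>0$ such that for large $n$, every $r$-colored $\K^k_n$ has vertex sets $R\subseteq Q$ with $|R|=\lfloor\beta n\rfloor$ and $|Q|\le n/2$ that satisfy the following. If $R'\subseteq R$ and $k-1$ divides $|Q\setminus R'|$, then $Q\setminus R'$ is the vertex set of a monochromatic loose cycle.
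\end{lemma}

\begin{proof}
Place $2N$ vertices on a circle, and take as edges all $k$-sets that are contained in $2k$ consecutive vertices. The maximum degree of this hypergraph is bounded in terms of $k$. The $r$-color Ramsey number of a $k$-uniform hypergraph of maximum degree $\Delta$ is at most its order times a constant depending on $r,k,\Delta$ (see \cite{CFS}, and also \cite{CFKO}). So for a small $\beta\le1/4$ there is a monochromatic copy with $N=\lfloor\beta n\rfloor$.

Let $Q$ be its vertex set, and let $R$ consist of every second vertex on the circle. After any $R'\subseteq R$ is deleted, every $k$ consecutive remaining vertices still form an edge of the copy. This gives the required cycle.
\end{proof}

\begin{lemma}\label{leftover}
Let $U$ and $R$ be disjoint vertex sets in an $r$-colored $\K^k_n$, where $|R|$ is large in terms of $r,k$ and $|U|\le|R|/(10rk^2)$. Then $U$ can be covered by at most $3r$ disjoint pieces that lie in $U\cup R$ and use at most half of $R$.
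\end{lemma}

\begin{proof}
Split $R$ into sets $A$ and $W$, each of size at least $|R|/3$. For $u\in U$ and $a\in A$, give the pair $ua$ the most frequent color among the edges $\{u,a\}\cup S$ with $S\in\binom{W}{k-2}$.

We apply a theorem of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{GRSS1} (see also \cite{Gy}): if a complete bipartite graph with classes $A,U$ is $r$-colored, $|A|\ge n_0(r)$ and $|A|\ge2r|U|$, then $U$ can be covered by at most $3r$ disjoint monochromatic cycles, where vertices and edges count as cycles. Replace each degenerate cycle by its vertex in $U$, and drop it if it has none.

The other cycles have at most $2|U|$ edges in total. Extend these edges one by one to hyperedges of the same color, using disjoint sets $S\subseteq W$. At most $2k|U|$ vertices of $W$ are ever used. So the proportion of sets $S$ that meet a used vertex is at most $2k^2|U|/|W|<1/r$, and a suitable $S$ always exists. Each cycle becomes a loose cycle, namely a closed chain of two-edge configurations with ends in $A$. At most $2k|U|\le|R|/2$ vertices of $R$ are used.
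\end{proof}

\section{Main Results}

We now construct an almost perfect fractional matching in few components, and then deduce the bounds stated in the introduction. The difficulty is that the number of components must not grow as the uncovered fraction $\alpha$ tends to zero. Our first lemma covers all but a fixed fraction in a flexible way, and the second uses this flexibility to cover the rest. In both, $\HH$ is an $r$-colored $\varepsilon$-complete hypergraph on a set $V$ of $t$ vertices.

\begin{lemma}\label{flexible}
Let $0<\zeta\le1/8$, $\varepsilon\le\zeta/(12k^3)$ and $h=\lfloor (k-1)/2\rfloor$. There are
\begin{itemize}
\item a family $\F_1$ of components with at most $1728k^62^{-h}\zeta^{-2}r$ small members,
\item a function $\ell:V\to[0,1]$ with $\sum_v\ell(v)\ge(1-\zeta)t$, and
\item a set $Z\subseteq V$ with $|Z|\ge 3t/4$,
\end{itemize}
such that for every $b:V\to[0,\frac1{2k}]$ vanishing outside $Z$, some fractional matching lying in $\F_1$ has load exactly $\ell(v)-b(v)$ at each $v\in V$.
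\end{lemma}

\begin{proof}
Let $P$ be a set of \emph{positions}, consisting of an \emph{apex} $*$ and the \emph{cells} $(i,j)$ with $1\le i\le k$ and $1\le j\le k-1$. Thus $|P|\le k^2$. \emph{Row} $i$ consists of the apex and the cells $(i,1),\dots,(i,k-1)$. \emph{Column} $j$ consists of the cells $(1,j),\dots,(k,j)$. The $2k-1$ rows and columns are the \emph{lines}, and each has $k$ positions. (Similar grids serve as absorbers for perfect matchings, see \cite{HPS}.)

A map $g:P\to V$ is a \emph{switch} if it sends every line onto an edge of $\HH$. Let $\F(g)$ be the set of components of these edges. The rows cover each cell once, and so do the columns, but only the rows cover the apex.

\medskip
\noindent\textbf{Step 1.} We choose the components. Write $s(K)=|V(K)|/t$, so that $\sum_K s(K)\le r$. Put
$$\xi=\frac{\zeta}{6k^2},\qquad \gamma=16k^22^{-h}\xi^{-2}=576k^62^{-h}\zeta^{-2}.$$
Put each component $K$ into $\F_1$ independently with probability $\pi(K)$, where $\pi(K)=1$ if $K$ is large and $\pi(K)=\min\{1,\gamma s(K)\}$ if $K$ is small. The expected number of small members is at most $\gamma r$.

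Let $X(g)=\prod_{K\in\F(g)}\pi(K)^{-1}$ if $g$ is a switch with $\F(g)\subseteq\F_1$, and let $X(g)=0$ for every other map $g:P\to V$. Then $\mathbb{E}X(g)=1$ for every switch $g$. For $p\in P$ and $v\in V$, define
$$L_p(v)=\avg_{g:\,g(p)=v}X(g).$$

\noindent\textbf{Step 2.} We show that $\operatorname{Var}L_p(v)\le\xi^2$.

First we choose in each line $e$ a set $A_e$ of $h$ positions, so that these sets are pairwise disjoint and avoid $p$. Color the cells like a chessboard, with $p$ white if it is a cell. Give each white cell to its row and each black cell to its column. Every line receives at least $h$ cells. If $p$ is a cell, its row takes the apex in place of $p$.

For switches $g$ and $g'$ we have
$$\operatorname{Cov}(X(g),X(g'))=\prod_{K\in\F(g)\cap\F(g')}\pi(K)^{-1}-1,$$
and the covariance is zero if either map is not a switch. Fix a switch $g$. For each line $e$ put
$$\psi_e(g')=\sum_{K\in\F(g),\ \pi(K)<1}\frac{\mathbf 1[g'(A_e)\subseteq V(K)]}{\pi(K)} .$$
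Each member of $\F(g)\cap\F(g')$ has the $g'$-image of some line as an edge, and different members correspond to different lines. Hence for every map $g'$,
$$\operatorname{Cov}(X(g),X(g'))\le\prod_e\big(1+\psi_e(g')\big)-1 .$$

Now let $g'$ be uniformly random subject to $g'(p)=v$. The variables $\psi_e(g')$ are independent, since the sets $A_e$ are disjoint. If $\pi(K)<1$, then $s(K)\le1/2$ and $\pi(K)=\gamma s(K)$. So the term of $K$ in $\psi_e$ has mean $s(K)^{h-1}/\gamma\le 2^{1-h}/\gamma$. Here we used $h\ge1$, that is, $k\ge3$. Thus $\psi_e$ has mean at most $4k2^{-h}/\gamma$. Averaging over $g'$ and then over $g$ gives
$$\operatorname{Var}L_p(v)\le\exp\big(8k^22^{-h}/\gamma\big)-1=\exp(\xi^2/2)-1\le\xi^2 .$$

\noindent\textbf{Step 3.} We fix $\F_1$ and remove the excess weight. At most a fraction $2k\varepsilon\le\xi$ of all maps are not switches. Hence $\avg_v|\mathbb{E}L_p(v)-1|\le\xi$ for each $p$. Together with Step 2, this shows that
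$$D=\sum_{p\in P}\avg_v|L_p(v)-1|$$
has mean at most $2k^2\xi=\zeta/3$. By Markov's inequality we can fix $\F_1$ with $D\le\zeta$ and with at most $3\gamma r$ small members. Define
$$X'(g)=\frac{X(g)}{\prod_{p\in P}\max\{1,L_p(g(p))\}},\qquad L'_p(v)=\avg_{g:\,g(p)=v}X'(g).$$
Then $L'_p(v)\le1$ for all $p$ and $v$. Since $1-\prod a_p\le\sum(1-a_p)$ for $a_p\in[0,1]$, we also have
$$\avg_gX'(g)\ge\avg_vL_*(v)-\sum_{p\in P}\avg_v\max\{L_p(v)-1,0\}\ge1-D .$$
Consequently $\avg_vL'_p(v)\ge1-\zeta$ for every $p$. Put
$$\ell(v)=\frac1{k^2}\Big(kL'_*(v)+\sum_{p\ne *}L'_p(v)\Big),\qquad Z=\{v:L'_*(v)\ge1/2\}.$$
Then $0\le\ell\le1$, $\sum_v\ell(v)\ge(1-\zeta)t$ and $|Z|\ge(1-2\zeta)t\ge3t/4$.

\medskip
\noindent\textbf{Step 4.} We trade rows for columns. Given $b$, let $\lambda_v=kb(v)/L'_*(v)\in[0,1]$ for $v\in Z$, and let $\lambda_v=0$ otherwise. Put $\omega(g)=X'(g)/(k^2t^{|P|-1})$, so that
$$\sum_{g:\,g(p)=v}\omega(g)=\frac{L'_p(v)}{k^2}.$$
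Let every switch $g$ add the weight $(1-\lambda_{g(*)})\omega(g)$ to the image of each row, and the weight $\lambda_{g(*)}\omega(g)$ to the image of each column. Only edges of members of $\F_1$ receive positive weight. Each cell $p$ contributes $\omega(g)$ to the load of $g(p)$, and the apex contributes $k(1-\lambda_{g(*)})\omega(g)$ to the load of $g(*)$. So the load of $v$ is $\ell(v)-\lambda_vL'_*(v)/k=\ell(v)-b(v)$.
\end{proof}

Let $Z\subseteq V$. A \emph{routing} into $Z$ assigns a nonnegative amount to each pair $(u,y)\in V\times Z^{k-1}$ that is an edge of $\HH$. We say that $u$ \emph{sends} this amount, and that each of the $k-1$ entries of $y$ \emph{receives} it.

\begin{lemma}\label{routing}
Let $x_0=2^{-k/30}/(1000k)$ and $\alpha>0$, and let $\varepsilon$ be sufficiently small in terms of $k$ and $\alpha$. Let $Z\subseteq V$ with $|Z|\ge3t/4$, and let $d:V\to[0,1]$ satisfy $\sum_ud(u)\le x_0^6t$. Then there is a routing into $Z$ such that
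\begin{itemize}
\item[(i)] each $u$ sends at most $d(u)$, and the total sent is at least $\sum_ud(u)-\alpha t$;
\item[(ii)] each vertex of $Z$ receives at most $\frac1{2k}$;
\item[(iii)] the edges used lie in a family $\F_2$ of components that has at most\newline $\big(14(2/3)^{k-2}+1024x_0\big)r$ small members.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma(K)=|V(K)\cap Z|/|Z|$. Then $\sum_K\sigma(K)\le r$, and $\sigma(K)\le2/3$ for small $K$. Let $p_u(K)$ be the proportion of $y\in Z^{k-1}$ for which $(u,y)$ is an edge of $K$. Since $k\ge3$,
\begin{equation}\label{square}
p_u(K)\le\sigma(K)^{k-1}\le\sigma(K)^2 .
\end{equation}
If $u$ sends an amount $a$, divided equally among a proportion $p$ of the sequences in $Z^{k-1}$, then any one vertex receives at most
\begin{equation}\label{spread}
\frac{(k-1)a}{p|Z|}\le\frac{2ka}{pt}.
\end{equation}

Put $x_j=2^{-j}x_0$, and let $J\ge0$ be least with $x_J^6\le\alpha$. The routing is built in rounds $j=0,\dots,J-1$. In round $j$ we write $x=x_j$ and use the following terms.
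\begin{itemize}
\item A component $K$ is \emph{heavy} for $u$ if $p_u(K)\ge x^4$, and \emph{light} for $u$ otherwise.
\item A vertex $u$ is \emph{spread} if the sum of $p_u(K)$ over its heavy components is at most $1-x$.
\item A vertex $u$ is \emph{bad} if $\sum_Kp_u(K)<1-x/4$.
\end{itemize}
As $\HH$ is $\varepsilon$-complete, there are at most $2^{k+2}\varepsilon t/x$ bad vertices. This is at most $x^6t/256$ in every round, provided that $\varepsilon\le2^{-k-10}x_J^7$.

\medskip
\noindent\textbf{Step 1.} We choose one family $\mathcal S$ to be used in all rounds. Pick $y^1,\dots,y^7\in Z^{k-1}$ independently and uniformly. Let $\mathcal S$ consist of the components that contain all entries of some $y^i$. The expected number of small members of $\mathcal S$ is at most
$$7\sum_{K\text{ small}}\sigma(K)^{k-1}\le7(2/3)^{k-2}r .$$
In round $j$, call $u$ \emph{served} if some member of $\mathcal S$ is heavy for $u$. Call it \emph{lost} if it is neither served nor spread.

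If $u$ is not spread, then each $(u,y^i)$ is an edge of a heavy component with probability at least $1-x_j$, and in that case $u$ is served. So $u$ is lost with probability at most $x_j^7$. By Markov's inequality, the probability that more than $x_j^6t/256$ vertices are lost in round $j$ is at most $256x_j$. Since $\sum_j256x_j\le512x_0<1/2$, we can fix $\mathcal S$ with at most $14(2/3)^{k-2}r$ small members and with at most $x_j^6t/256$ lost vertices in every round $j$.

\medskip
The \emph{demand} of $u$ is $d(u)$ minus the amount that $u$ has already sent. Round $j$ starts with total demand at most $x^6t$. In Steps 2 and 3 we reduce it to at most $x^6t/64=x_{j+1}^6t$.

\medskip
\noindent\textbf{Step 2.} Each served vertex $u$ chooses a heavy component $K\in\mathcal S$. It sends its whole demand, divided equally among the sequences $y\in Z^{k-1}$ for which $(u,y)$ is an edge of $K$. By \eqref{spread}, any vertex receives at most $2kx^2\le x$ in this step.

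\medskip
\noindent\textbf{Step 3.} While the total demand exceeds $x^6t/64$, we make the following move. Let $U$ be the set of vertices that are spread and not bad. Served vertices have no demand, and at most $x^6t/128$ vertices are lost or bad. So the demand of $U$ is at least $x^6t/128$.

Call a vertex \emph{full} if it has received more than $x$ during Step 3 of the current round. There are at most $kx^5t$ full vertices. So the proportion of $y\in Z^{k-1}$ with a full entry is at most $2k^2x^5\le x/4$. Let $p'_u(K)$ be the proportion of $y\in Z^{k-1}$ such that $y$ has no full entry and $(u,y)$ is an edge of $K$. For $u\in U$,
$$\sum_{K\text{ light for }u}p'_u(K)\ge x-\frac x4-\frac x4=\frac x2 .$$
Call $K$ \emph{useful} for $u$ if it is light for $u$ and $p'_u(K)\ge x/(4r)$. As $u$ lies in at most $r$ components, the useful ones contribute at least $x/4$ to this sum. For a light component, \eqref{square} gives
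$$p'_u(K)\le\min\{x^4,\sigma(K)^2\}\le x^2\sigma(K).$$
Therefore
$$\sum_{K\text{ useful for }u}\sigma(K)\ge\frac1{4x}\qquad\text{for every }u\in U .$$
Multiply by the demand of $u$, sum over $u\in U$, and use $\sum_K\sigma(K)\le r$. We obtain a component $K$ such that the vertices of $U$ for which $K$ is useful have total demand at least
$$a=\frac{x^5t}{512r}.$$
Let these vertices send exactly $a$ in total, none exceeding its demand. Each such $u$ divides its share equally among the sequences counted by $p'_u(K)$. This completes the move.

In one move, full vertices receive nothing, and by \eqref{spread} any other vertex receives at most $kx^4/64\le x$. So no vertex receives more than $2x$ in Step 3 of this round. Each move lowers the total demand by $a$, so there are at most $x^6t/a=512xr$ moves. Each of them uses one component.

\medskip
After the last round the total demand is at most $x_J^6t\le\alpha t$, which proves (i). Each vertex has received at most $\sum_j3x_j\le6x_0\le\frac1{2k}$, which proves (ii). Apart from the members of $\mathcal S$, we have used at most $\sum_j512x_jr\le1024x_0r$ components, which proves (iii).
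\end{proof}

\begin{theorem}\label{almost}
There is an absolute constant $C$ such that the following holds for all $k\ge3$, $r\ge1$ and $\eta>0$, and all sufficiently large $n$. Every $r$-colored $\K^k_n$ contains at most $(1+C2^{-k/30})r$ disjoint monochromatic loose cycles that cover all but $\eta n$ vertices. If $k>30\log_2(Cr)$, then the cycles can be chosen with distinct colors.
\end{theorem}

\begin{proof}
Let $\alpha=\min\{\eta/5,1/20\}$. Let $x_0$ be as in Lemma \ref{routing}, and put $\zeta=x_0^6$. Choose $\varepsilon$ small enough for Lemmas \ref{cycles}, \ref{flexible} and \ref{routing}, and take $\HH$ from Lemma \ref{reg}. Lemma \ref{flexible} gives $\F_1$, $\ell$ and $Z$. Apply Lemma \ref{routing} with this $Z$ and with $d=1-\ell$.

Let $a(v)$ and $b(v)$ be the amounts sent and received by $v$. By (ii) and Lemma \ref{flexible}, some fractional matching lying in $\F_1$ has loads $\ell-b$. For each pair $(u,y)$, add its amount in the routing to the weight of the corresponding edge. The load of $v$ becomes
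$$\ell(v)-b(v)+a(v)+b(v)=\ell(v)+a(v)\le1 .$$
By (i), this is an $\alpha$-perfect fractional matching, and it lies in $\F_1\cup\F_2$.

Since $h\ge k/2-1$, we have
$$k^62^{-h}\zeta^{-2}\le2\cdot10^{36}k^{18}2^{-k/10}.$$
So the number of small members of $\F_1\cup\F_2$ is at most
$$\big(1728k^62^{-h}\zeta^{-2}+14(2/3)^{k-2}+1024x_0\big)r\le C2^{-k/30}r$$
for an absolute constant $C$. There is also at most one large member of each color. If $k>30\log_2(Cr)$, then there is no small member. Both assertions now follow from Lemma \ref{cycles}.
\end{proof}

\begin{theorem}\label{main}
With $C$ as in Theorem \ref{almost}, for all $k\ge3$ and $r\ge1$,
$$r+k-2\le c(r,k)\le\big(4+C2^{-k/30}\big)r+k-1 .$$
\end{theorem}

\begin{proof}
The lower bound was proved in the introduction. For the upper bound, let $n$ be large and let $\K^k_n$ be $r$-colored. Take $\beta$ and $R\subseteq Q$ from Lemma \ref{absorber}.

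At least $n/2$ vertices lie outside $Q$. Apply Theorem \ref{almost} to them with $\eta=\beta/(20rk^2)$. We obtain at most $(1+C2^{-k/30})r$ disjoint monochromatic loose cycles. They cover all vertices outside $Q$ except for a set $U$ with $|U|\le|R|/(10rk^2)$.

By Lemma \ref{leftover}, at most $3r$ further disjoint pieces inside $U\cup R$ cover $U$ and use at most half of $R$. Take at most $k-2$ unused vertices of $R$ as single pieces, so that the number of vertices left in $Q$ is divisible by $k-1$. By Lemma \ref{absorber}, these remaining vertices form one monochromatic loose cycle. The vertex set is now partitioned into at most
$$\big(1+C2^{-k/30}\big)r+3r+(k-2)+1$$
pieces, as required.
\end{proof}

\end{document}
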